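\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bern}{Bern}
\DeclareMathOperator{\Corr}{Corr}

\title{A Short Proof of the Detection-Recovery Gap\\ for Planted Dense Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

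\begin{document}

\maketitle

\begin{abstract}
In the planted dense cycle model, $n$ vertices are placed at random on a circle, and two of them are joined with probability $p$ if they are within distance $\tau/2$ and with probability $q$ otherwise. Mao, Wein, and Zhang showed that, when $p$, $q$, and $p-q$ have the same order, low-degree polynomials detect the cycle at $n^3p^3\tau^4 \approx 1$ but recover it only at $np\tau^2 \approx 1$. We give a short, self-contained proof of all four bounds in their theorem, under slightly weaker assumptions. The main new step is a closed formula for a random variable of small norm that has the same correlation as the estimand with every low-degree polynomial. It yields the recovery lower bound without cumulants or recursions.
\end{abstract}

\tableofcontents

\section{Introduction}

Many networks are shaped by an unobserved geometry, in which nearby nodes are more likely to be linked than distant ones. A basic example is the small-world model of Watts and Strogatz \cite{WS98}, where the nodes lie on a circle. Given such a network, one may ask whether the geometry is present at all (\emph{detection}) and which nodes are close to each other (\emph{recovery}). Mao, Wein, and Zhang \cite{MWZ23} studied both questions for the \emph{planted dense cycle} model. They located the two thresholds for low-degree polynomials, a standard proxy for efficient algorithms \cite{HS17,Hop18,SW22}, and found that recovery needs a much stronger signal than detection. They later determined the information-theoretic thresholds \cite{MWZ24}.

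Low-degree lower bounds for recovery are usually harder to prove than those for detection, because no convenient orthonormal basis of polynomials is available under the planted distribution. Schramm and Wein \cite{SW22} addressed this by solving a triangular linear system, which leads to cumulants or similar recursively defined quantities. That route is taken in \cite{MWZ23}, for block models in \cite{LG24}, and for band matrices with Gaussian noise in \cite{BCV24,EGV25}. Sohn and Wein \cite{SW25} recast the task as a search for a dual certificate. Their certificate is explicit for the planted submatrix model and recursive for the stochastic block model; see \cite{CMSW25} for block models with many communities, and \cite{FS26} for a variant that conditions away rare events.

Two other approaches aim at simpler arguments. The almost orthonormal bases of \cite{CGGV25} apply to a close relative of our model with latent positions on a line, but that work takes $p-q$ to be small compared with $q$. The reductions of \cite{Li26} give recovery lower bounds that are conditional on a low-degree conjecture. We are not aware of a proof of the full theorem of \cite{MWZ23} other than the original one.

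In this work, we prove that theorem from three elementary lemmas and one proposition, in place of about twenty intermediate results. The proposition writes down a dual certificate in one line, and it makes the recovery lower bound as direct a computation as the detection lower bound. No result of the works cited above is used in the proofs.

\paragraph{Notation}
Asymptotic notation refers to $n \to \infty$. We write $[n] = \{1,\dots,n\}$, and a \emph{graph} is a set $\alpha$ of unordered pairs from $[n]$. It has $|\alpha|$ edges, and $V(\alpha)$ is the set of their endpoints. Paths never repeat a vertex. For an array $M$ indexed by pairs, $M^\alpha := \prod_{e \in \alpha} M_e$, with $M^\varnothing := 1$.

\section{Models and main results}

\subsection{Planted dense cycles}

The parameters $0<q<p\le 1$ and $0<\tau\le 1/2$ may depend on $n$. Let $\dist$ be the arc-length distance on the circle $\R/\mathbb{Z}$.

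\begin{definition}[Model $\cP$]
Draw $z_1,\dots,z_n$ independently and uniformly from $\R/\mathbb{Z}$, and set $X_{ij} := \one\{\dist(z_i,z_j) \le \tau/2\}$. Given $z$, the observed graph has independent edge indicators $A_e \sim \Bern(q+(p-q)X_e)$.
\end{definition}

\begin{definition}[Model $\cQ$]
The edge indicators $A_e$ are i.i.d.\ $\Bern(r)$, where $r := \tau p+(1-\tau)q$.
\end{definition}

\begin{problem}[Detection]
Given $A$, decide whether it was drawn from $\cP$ or from $\cQ$.
\end{problem}

\begin{problem}[Recovery]
Given $A \sim \cP$, estimate $\chi := X_{12}$.
\end{problem}

Without a subscript, $\E$ and $\p$ refer to the joint law of $(z,A)$ in model $\cP$.

\subsection{Overview of results}

For an integer $D \ge 1$, let $\R[A]_{\le D}$ be the space of polynomials of degree at most $D$ in the variables $A_e$. The notions of success are those of \cite{MWZ23}.

\begin{definition}[Strong separation]
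We say that $f = f_n$ \emph{strongly separates} $\cP$ and $\cQ$ if
\[
\frac{\max\{\Var_\cP(f), \Var_\cQ(f)\}}{(\E_\cP[f]-\E_\cQ[f])^2} \to 0 .
\]
\end{definition}

\begin{definition}[Weak recovery]
We say that $f = f_n$ \emph{weakly recovers} $\chi$ if $\E[f\chi]/\sqrt{\E[f^2]} = \omega(\tau)$. The supremum of this ratio over $f \in \R[A]_{\le D}$ with $\E[f^2] \ne 0$ is denoted by $\Corr_{\le D}$.
\end{definition}

The benchmark $\tau = \E[\chi]$ is the value of the ratio at $f \equiv 1$.

\begin{theorem}[The detection-recovery gap]
\label{thm:main}
Fix constants $C'>C>1$ and $\delta \in (0,0.1)$. Assume that
\[
Cq \le p \le C'q, \qquad 2/\delta \le D = o\big((\log n)^2\big), \qquad \tau D^3 = o(1).
\]
\begin{itemize}
\item \textbf{(Detection)} Strong separation of $\cP$ and $\cQ$ by an element of $\R[A]_{\le D}$ is impossible if $n^3p^3\tau^4 \le n^{-\delta}$, and possible if $n^3p^3\tau^4 = \omega(1)$.
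\item \textbf{(Recovery)} Weak recovery of $\chi$ by an element of $\R[A]_{\le D}$ is impossible if $np\tau^2 \le n^{-\delta}$, and possible if $np\tau^2 \ge n^{\delta}$.
\end{itemize}
\end{theorem}

\begin{proof}
Define the signal-to-noise ratios
\[
\mu := \frac{p-q}{\sqrt{r(1-r)}}, \qquad \lambda := \frac{p-q}{\sqrt{q(1-q)}} .
\]
We always have $q \le r \le p$ and $1-r \ge (1-q)/2$, and here $q \le 1/C$. Hence $\mu^2$ and $\lambda^2$ are both $\Theta(p)$, and in particular bounded. The four claims now follow from Theorems~\ref{thm:det-lower}, \ref{thm:det-upper}, \ref{thm:rec-lower}, and~\ref{thm:rec-upper}. In the last of these, take $\ell = \lceil 1/\delta \rceil$, so that the degree is $\ell+1 \le 2/\delta$.
\end{proof}

The main theorem of \cite{MWZ23} (Theorem~2.7 there) has the same conclusions. It assumes $D = o((\log n/\log\log n)^2)$ and $\tau \le (\log n)^{-8}$, so it is contained in Theorem~\ref{thm:main}. For constant $p$ and $\tau = n^{-b}$, the gap is the range $1/2<b<3/4$.

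Three of the four bounds are given in \cite{MWZ23} for more general $p$ and $q$, and we retain that generality. That paper also studies a thresholded, non-polynomial estimator, which lies outside its main theorem and is not treated here.

\paragraph{Technical contributions}
The main contribution is the recovery lower bound. The original proof inverts a triangular matrix, shows by induction that many of the resulting coefficients vanish, and bounds the rest by another induction. Proposition~\ref{prop:certificate} replaces these steps with an exact identity. The duality principle behind it, and the idea of keeping only informative graphs, are from \cite{SW22,SW25}. What is new, to our knowledge, is the certificate. We attach to each graph the event that its vertices are \emph{far apart}, and we keep only graphs built from vertices $1$ and $2$ by adding ears, in the spirit of Whitney \cite{Whi32}. With these two choices, each linear constraint on the certificate involves exactly one unknown.

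For the recovery upper bound, \cite{MWZ23} follows \cite{HS17} in counting all self-avoiding walks of a given length. We count only those that pass through fixed layers, which amounts to using a single coloring in color coding \cite{AYZ95}. Two such walks form a chain of shared edges and cycles, so the second moment can be read off directly. This removes the analysis of general overlaps, the conditioning on $z_1,z_2$, and the Irwin--Hall distribution.

For detection, we keep the outline of \cite{MWZ23}: an orthonormal expansion in which graphs with a leaf drop out, and the signed triangles of \cite{BDER16}. The estimates are shortened by the standard fact that the $X_e$ are independent along a forest. Finally, one counting lemma handles the sums in both lower bounds, with no case distinctions on the parameters.

\paragraph{Open problems}
We have not tried to remove the factors $n^{\pm\delta}$. Proposition~\ref{prop:certificate} is non-asymptotic and may help to do so, but fixed layers waste a factor $\ell$ at each step of the walk. The proof extends to spheres of fixed dimension (Remark~\ref{rem:sphere}), as was anticipated in \cite{MWZ23}. It would be interesting to find a similar certificate in high dimension, where a few short steps suffice to join any two points.

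\section{The detection problem}

Throughout this section we standardize the observations with respect to $\cQ$:
\[
\bar A_e := \frac{A_e-r}{\sqrt{r(1-r)}} .
\]

\subsection{Lower bound}

\begin{theorem}[Detection lower bound]
\label{thm:det-lower}
Suppose that, for a constant $\delta>0$,
\[
n^3\tau^4\mu^6 = O(n^{-\delta}), \qquad \sqrt D \, \log(2+\mu) = o(\log n).
\]
Then $\cP$ and $\cQ$ are not strongly separated by any $f \in \R[A]_{\le D}$.
\end{theorem}

The proof, in Section~\ref{sec:pf-det-lower}, bounds the sum of $\E[\bar A^\alpha]^2$ over nonempty graphs $\alpha$. Only graphs without leaves contribute. Such a graph on $v$ vertices has at least $v$ edges and a spanning forest with at least $2v/3$ edges. Each vertex therefore carries a weight of about $n\mu^2\tau^{4/3}$ or less, which explains the threshold.

\subsection{Upper bound}

Both counts above are tight for a triangle. This points to the signed triangle statistic of \cite{BDER16},
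\[
S := \sum_{\alpha \text{ a triangle}} \bar A^\alpha .
\]

\begin{theorem}[Detection upper bound]
\label{thm:det-upper}
Suppose that $p \ge Cq$ for a constant $C>1$, and that
\[
n^3\tau^4p^6/r^3 = \omega(1), \qquad n^3\tau^2p^3 = \omega(1).
\]
Then the cubic polynomial $S$ strongly separates $\cP$ and $\cQ$.
\end{theorem}

Both quantities in the hypothesis are at least $n^3p^3\tau^4$. The proof is in Section~\ref{sec:pf-det-upper}.

\section{The recovery problem}

For recovery we standardize with respect to the density $q$ outside the cycle:
\[
\tilde A_e := \frac{A_e-q}{\sqrt{q(1-q)}} .
\]

\subsection{Lower bound}

If a random variable $U = U(z,A)$ satisfies $\E[f\chi] = \E[fU]$ for all $f \in \R[A]_{\le D}$, then $\Corr_{\le D}^2 \le \E[U^2]$ by the Cauchy--Schwarz inequality. We build such a certificate from the following graphs.

\begin{definition}[Ears and cores]
For a graph $\beta$, let $R(\beta) := V(\beta) \cup \{1,2\}$. An \emph{ear} of $\beta$ is a path that joins two distinct vertices of $R(\beta)$ and shares no edge with $\beta$. A \emph{core} is a graph obtained from the empty graph by adding an ear of the current graph zero or more times.
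\end{definition}

The first ear is a path from $1$ to $2$, so every nonempty core is connected and contains both of these vertices. Let $\cC$ be the set of cores with at most $D$ edges. For $\beta \in \cC$, define the event
\[
F_\beta := \big\{ \dist(z_i,z_j) > D\tau/2 \text{ for all distinct } i,j \in R(\beta) \big\}.
\]
Since $|R(\beta)| \le D+1$, a union bound gives
\begin{equation}
\label{eq:far}
\p(F_\beta) \ge 1-\binom{D+1}{2} D\tau \ge 1-\tau D^3 .
\end{equation}

\begin{proposition}
\label{prop:certificate}
Suppose that $\tau D^3<1$, and let
\begin{equation}
\label{eq:U}
U := \sum_{\beta \in \cC} \E[\chi \tilde A^\beta] \cdot \frac{\tilde A^\beta \, \one_{F_\beta}}{\p(F_\beta)} .
\end{equation}
Then $\E[f\chi] = \E[fU]$ for every $f \in \R[A]_{\le D}$, and
\begin{equation}
\label{eq:corr}
\Corr_{\le D}^2 \le \E[U^2] \le \frac{1}{1-\tau D^3} \sum_{\beta \in \cC} \E[\chi\tilde A^\beta]^2 .
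\end{equation}
\end{proposition}

The event $F_\beta$ has two roles. It makes the observations on $\beta$ pure noise, so the terms of \eqref{eq:U} are orthogonal. It also prevents a short ear of $\beta$ from lying in the planted cycle. As a result, a monomial $\tilde A^\alpha$ correlates with only one term, the one indexed by the largest core inside $\alpha$.

\begin{theorem}[Recovery lower bound]
\label{thm:rec-lower}
Suppose that, for a constant $\delta>0$,
\[
n\tau^2\lambda^2 = O(n^{-\delta}), \qquad \lambda = O(1), \qquad D = o\big((\log n)^2\big), \qquad \tau D^3 \le 1/2 .
\]
Then $\Corr_{\le D} = O(\tau)$, so no $f \in \R[A]_{\le D}$ weakly recovers $\chi$.
\end{theorem}

Both results are proved in Section~\ref{sec:pf-rec-lower}. They also show where the gap comes from. A core is connected, so each vertex other than $1$ and $2$ carries a weight of about $n\lambda^2\tau^2$ or less in \eqref{eq:corr}. Detection can use disjoint triangles, whose weight per vertex is about $n\mu^2\tau^{4/3}$.

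\subsection{Upper bound}

The simplest nonempty cores are paths from $1$ to $2$, and they give the estimator. Fix an integer $\ell \ge 1$ and disjoint sets $V_1,\dots,V_\ell \subseteq [n] \setminus \{1,2\}$, called \emph{layers}, each of size $m := \lfloor (n-2)/\ell \rfloor$. Let $\cW$ be the set of the $m^\ell$ paths $1,i_1,\dots,i_\ell,2$ with $i_j \in V_j$ for every $j$. Define
\[
T := \frac{1}{m^\ell(\lambda\tau)^{\ell+1}} \sum_{\alpha \in \cW} \tilde A^\alpha .
\]

\begin{theorem}[Recovery upper bound]
\label{thm:rec-upper}
Fix constants $C'>C>1$ and $\delta>0$, and an integer $\ell \ge 1/\delta$. If $Cq \le p \le C'q$ and $np\tau^2 \ge n^\delta$, then for all large $n$,
\[
\E[T\chi] \ge 2^{-\ell-1}, \qquad \E[T^2] \le 2^\ell/\tau .
\]
Thus $T$, which has degree $\ell+1$, satisfies $\E[T\chi]/\sqrt{\E[T^2]} = \Omega(\sqrt\tau)$ and weakly recovers $\chi$ whenever $\tau = o(1)$.
\end{theorem}

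The proof is in Section~\ref{sec:pf-rec-upper}.

\section{Additional proofs}

\subsection{Common tools}

Let $\xi_e := X_e-\tau$, $\kappa := p/r$, and $K := 1+p/q$. Given $z$, the edges are independent, and
\begin{align}
\E[\bar A_e \mid z] &= \mu\,\xi_e, & \E[\bar A_e^2 \mid z] &\le 3+\kappa X_e, \label{eq:bar}\\
\E[\tilde A_e \mid z] &= \lambda X_e, & \E[\tilde A_e^2 \mid z] &\le K. \label{eq:tilde}
\end{align}
For the two inequalities, note that $B \sim \Bern(s)$ satisfies $\frac{\E[(B-u)^2]}{u(1-u)} \le \frac{s}{u}+\frac{1-s}{1-u}$. Apply this with $s \in \{q,p\}$ and $u \in \{r,q\}$, using $q \le r$ and $1-q \le 2(1-r)$.

\begin{lemma}
\label{lem:indep}
\textup{(a)} If a graph $\gamma$ contains no path between two distinct vertices of $R \subseteq [n]$, then $(X_e)_{e \in \gamma}$ is independent of $(z_i)_{i \in R}$.

\noindent\textup{(b)} If $\gamma$ is a forest, then $(X_e)_{e \in \gamma}$ are i.i.d.\ $\Bern(\tau)$.
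\end{lemma}

\begin{proof}
(a) Condition on $(z_i)_{i \in R}$. Each component of $\gamma$ contains at most one vertex $i \in R$; when it does, rotate all positions in that component by $-z_i$. This changes no $X_e$ with $e \in \gamma$, moves each such $i$ to $0$, and leaves the positions outside $R$ i.i.d.\ uniform. So the conditional law of $(X_e)_{e \in \gamma}$ does not depend on $(z_i)_{i \in R}$.

(b) Let $i$ be a leaf and $e$ its edge. Given all positions except $z_i$, we have $X_e \sim \Bern(\tau)$, while the other variables are determined. Remove $e$ and repeat.
\end{proof}

We will use (b) together with the bounds $|\xi_e| \le 1$ and $\E|\xi_e| \le 2\tau \le 1$. If $\alpha$ contains a forest with $k$ edges, they give
\begin{equation}
\label{eq:forest}
\E[X^\alpha] \le \tau^k, \qquad \E|\xi^\alpha| \le (2\tau)^k .
\end{equation}

\begin{lemma}
\label{lem:count}
For $x>0$, let $L_x := (3\max\{1,x\})^{2\sqrt D}$. For any set $V$ of $v$ vertices and any $j \ge 0$,
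\[
\sum_{\alpha \,:\, V(\alpha) \subseteq V,\; j \le |\alpha| \le D} x^{2|\alpha|} \le x^{2j} L_x^v .
\]
\end{lemma}

\begin{proof}
We have $|\alpha| \le \min\{v^2,D\} \le v\sqrt D$, so each term is at most $x^{2j}\max\{1,x\}^{2v\sqrt D}$. Since $k! \le D^k$ for $k \le D$, the number of terms is at most
\[
\sum_{k=0}^D \frac{v^{2k}}{k!} \le \sum_{k=0}^D \bigg(\frac{(v\sqrt D)^k}{k!}\bigg)^2 \le \exp(2v\sqrt D) \le 3^{2v\sqrt D}. \qedhere
\]
\end{proof}

\subsection{Detection lower bound}
\label{sec:pf-det-lower}

\begin{proof}[Proof of Theorem~\ref{thm:det-lower}]
As functions of the binary variables $A_e$, the monomials $\bar A^\alpha$ with $|\alpha| \le D$ form a basis of $\R[A]_{\le D}$ that is orthonormal under $\cQ$. Expand $f$ in this basis. By Cauchy--Schwarz and \eqref{eq:bar},
\[
(\E_\cP[f]-\E_\cQ[f])^2 \le \Var_\cQ(f) \sum_{1 \le |\alpha| \le D} \mu^{2|\alpha|} \, \E[\xi^\alpha]^2 .
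\]
It suffices to show that the sum is $o(1)$.

If $\alpha$ has a leaf, then averaging over the position of the leaf gives $\E[\xi^\alpha] = 0$. Otherwise, let $v = |V(\alpha)|$. All degrees are at least $2$, so $|\alpha| \ge v$. Every component has at least three vertices, so a spanning forest has at least $2v/3$ edges, and $\E[\xi^\alpha]^2 \le (2\tau)^{4v/3}$ by \eqref{eq:forest}. There are at most $n^v$ choices of $V(\alpha)$, so Lemma~\ref{lem:count} with $j=v$ bounds the sum by
\[
\sum_{v \ge 3} \big( n\mu^2(2\tau)^{4/3} L_\mu \big)^v .
\]
This is $o(1)$, because $n\mu^2\tau^{4/3} = O(n^{-\delta/3})$ and $L_\mu = n^{o(1)}$.
\end{proof}

\subsection{Detection upper bound}
\label{sec:pf-det-upper}

\begin{proof}[Proof of Theorem~\ref{thm:det-upper}]
By orthonormality, $\E_\cQ[S] = 0$ and $\Var_\cQ(S) = \binom n3$.

Let $\alpha$ be the triangle on $\{1,2,3\}$. With probability $\tau^2$, both $z_2$ and $z_3$ lie in the arc of length $\tau$ centered at $z_1$. Two independent uniform points of an interval are within half its length of each other with probability $3/4$, so $\E[X^\alpha] \ge 3\tau^2/4$. Any two edges of $\alpha$ form a forest, so expanding the product gives $\E[\xi^\alpha] = \E[X^\alpha]-\tau^3 \ge \tau^2/4$. Hence
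\[
\E_\cP[S] \ge \binom n3 \frac{\mu^3\tau^2}{4} .
\]

Next consider the covariance under $\cP$ of $\bar A^\alpha$ and $\bar A^\beta$ for two triangles $\alpha,\beta$. Their means are equal, so it is at most $\E[\bar A^\alpha\bar A^\beta]$. We use \eqref{eq:bar}, \eqref{eq:forest}, and $1 \le \kappa \le 1/\tau$.
\begin{itemize}
\item If the triangles share at most one vertex, then $\E[\bar A^\alpha\bar A^\beta] = \mu^6\,\E[\xi^\alpha\xi^\beta]$. The covariance is zero by Lemma~\ref{lem:indep}(a) with $R = V(\alpha)$ and $\gamma = \beta$.
\item If they share exactly one edge, then $\alpha \triangle \beta$ is a $4$-cycle. The covariance is at most $4\kappa\mu^4\,\E|\xi^{\alpha\triangle\beta}| \le 4\kappa\mu^4(2\tau)^3$.
\item If $\alpha = \beta$, it is at most $\E\prod_{e \in \alpha}(3+\kappa X_e) \le 27+27\kappa\tau+9\kappa^2\tau^2+\kappa^3\tau^2 \le 63+\kappa^3\tau^2$.
\end{itemize}
Thus both variances are $O(n^3+n^3\kappa^3\tau^2+n^4\kappa\mu^4\tau^3)$. Since $\mu^2 \ge (1-1/C)^2\kappa p$, we obtain
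\[
\frac{\max\{\Var_\cP(S),\Var_\cQ(S)\}}{\E_\cP[S]^2} = O\bigg( \frac{r^3}{n^3\tau^4p^6}+\frac{1}{n^3\tau^2p^3}+\frac{1}{n^2\tau p} \bigg).
\]
The first two terms tend to zero by assumption. So does the third, as $(n^2\tau p)^3 \ge (n^3\tau^2p^3)^2$.
\end{proof}

\subsection{Recovery lower bound}
\label{sec:pf-rec-lower}

\begin{lemma}
\label{lem:core}
Every graph $\alpha$ contains exactly one core that has no ear inside $\alpha$.
\end{lemma}

\begin{proof}
To find one, start from the empty graph and add ears inside $\alpha$ until none is left.

Now let $\beta$ be any such core. Every path in $\alpha$ with both ends in $R(\beta)$ lies in $\beta$, since otherwise a maximal subpath using no edge of $\beta$ would be an ear. Applying this to the successive ears of an arbitrary core $\gamma \subseteq \alpha$ shows that $\gamma \subseteq \beta$. Thus $\beta$ is the largest core in $\alpha$, and so it is unique.
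\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:certificate}]
Let $\beta \in \cC$. On $F_\beta$, every $e \in \beta$ has $X_e = 0$, so $\tilde A_e$ has mean $0$ and variance $1$ given $z$. Together with \eqref{eq:tilde}, this shows that for every graph $\alpha$,
\begin{equation}
\label{eq:key}
\E[\tilde A^\alpha\tilde A^\beta \mid z] = \one\{\beta \subseteq \alpha\} \, \lambda^{|\alpha\setminus\beta|} X^{\alpha\setminus\beta} \qquad \text{on } F_\beta .
\end{equation}

By linearity, it suffices to prove $\E[f\chi] = \E[fU]$ for $f = \tilde A^\alpha$ with $|\alpha| \le D$. By \eqref{eq:key}, only cores $\beta \subseteq \alpha$ contribute to $\E[\tilde A^\alpha U]$. Suppose that such a core has an ear inside $\alpha$. This ear lies in $\alpha\setminus\beta$ and has at most $D$ edges. If $X^{\alpha\setminus\beta} = 1$, its ends are within distance $D\tau/2$ by the triangle inequality. Hence $X^{\alpha\setminus\beta} = 0$ on $F_\beta$, and this core contributes nothing.

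By Lemma~\ref{lem:core}, exactly one core $\beta \subseteq \alpha$ remains, and $\alpha\setminus\beta$ contains no path between distinct vertices of $R(\beta)$. By Lemma~\ref{lem:indep}(a), $X^{\alpha\setminus\beta}$ is independent of $(z_i)_{i \in R(\beta)}$. These positions determine both $F_\beta$ and $\chi X^\beta$, so
\[
\E[\tilde A^\alpha U]
= \lambda^{|\beta|}\,\E[\chi X^\beta] \cdot \lambda^{|\alpha\setminus\beta|}\,\E[X^{\alpha\setminus\beta} \mid F_\beta]
= \lambda^{|\alpha|}\,\E[\chi X^\beta]\,\E[X^{\alpha\setminus\beta}]
= \lambda^{|\alpha|}\,\E[\chi X^\alpha]
= \E[\chi\tilde A^\alpha].
\]

It remains to compute $\E[U^2]$. Two distinct cores can be labeled $\alpha,\beta$ so that $\beta \not\subseteq \alpha$, and then $\E[\tilde A^\alpha\one_{F_\alpha}\tilde A^\beta\one_{F_\beta}] = 0$ by \eqref{eq:key}. For $\alpha=\beta$, the same expectation equals $\p(F_\beta)$. Therefore
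\[
\E[U^2] = \sum_{\beta \in \cC} \frac{\E[\chi\tilde A^\beta]^2}{\p(F_\beta)},
\]
and \eqref{eq:corr} follows from Cauchy--Schwarz and \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec-lower}]
We bound the sum in \eqref{eq:corr}. The empty core contributes $\tau^2$, and the single edge between $1$ and $2$ contributes $\lambda^2\tau^2$. Any other core $\beta$ is a connected graph on $1$, $2$, and $k \ge 1$ further vertices. It contains a tree with $k+1$ edges, so $|\beta| \ge k+1$ and, by \eqref{eq:forest},
\[
0 \le \E[\chi\tilde A^\beta] \le \lambda^{|\beta|}\,\E[X^\beta] \le \lambda^{|\beta|}\tau^{k+1}.
\]
There are at most $n^k$ choices of the further vertices. By Lemma~\ref{lem:count}, these cores contribute at most
\[
\sum_{k \ge 1} n^k (\lambda\tau)^{2(k+1)} L_\lambda^{k+2}
= \lambda^2\tau^2 L_\lambda^2 \sum_{k \ge 1} \big(n\tau^2\lambda^2L_\lambda\big)^k
= o(\tau^2),
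\]
because $n\tau^2\lambda^2 = O(n^{-\delta})$ and $L_\lambda = n^{o(1)}$. Hence $\Corr_{\le D}^2 \le 2(1+\lambda^2+o(1))\,\tau^2 = O(\tau^2)$.
\end{proof}

\subsection{Recovery upper bound}
\label{sec:pf-rec-upper}

\begin{proof}[Proof of Theorem~\ref{thm:rec-upper}]
Let $\alpha \in \cW$. With probability $(\tau/2)^{\ell+1}$, all vertices of $\alpha$ lie within distance $\tau/4$ of $z_1$, in which case $\chi X^\alpha = 1$. By \eqref{eq:tilde}, $\E[\chi\tilde A^\alpha] \ge (\lambda\tau/2)^{\ell+1}$, and so $\E[T\chi] \ge 2^{-\ell-1}$.

For the second moment, group the pairs $(\alpha,\beta) \in \cW^2$ by the set $J \subseteq [\ell]$ of layers in which the two paths use the same vertex. There are $2^\ell$ groups, and we show that each contributes at most $1/\tau$ to $\E[T^2]$.

The group $J$ has at most $m^{2\ell-|J|}$ pairs. The common vertices cut $\alpha\cup\beta$ into a chain of $|J|+1$ pieces. A piece is a shared edge if its two ends are consecutive on the paths, and otherwise it is a cycle with one side from each path. Say there are $t$ shared edges and $c$ cycles. These numbers depend only on $J$, and $t+c = |J|+1$. The graph $\alpha\triangle\beta$ has $2(\ell+1-t)$ edges, and deleting one edge from each of its $c$ cycles leaves a forest. By \eqref{eq:tilde} and \eqref{eq:forest},
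\[
\E[\tilde A^\alpha\tilde A^\beta] \le K^t\lambda^{2(\ell+1-t)}\,\E[X^{\alpha\triangle\beta}] \le K^t(\lambda\tau)^{2(\ell+1-t)}\tau^{-c}.
\]
The contribution of the group is therefore at most
\[
m^{-|J|}K^t(\lambda\tau)^{-2t}\tau^{-c} = \frac{m\,\theta^t}{(m\tau)^c}, \qquad \text{where } \theta := \frac{K}{m\lambda^2\tau^2} .
\]
We have $K = O(1)$, $\lambda^2 = \Theta(p)$, $m = \Theta(n)$, and $n\tau \ge np\tau^2 \ge n^\delta$. So $\theta = O(n^{-\delta})$, and $\theta \le 1 \le m\tau$ for large $n$. If $c \ge 1$, the contribution is at most $m/(m\tau) = 1/\tau$. If $c=0$, then the two paths coincide and $t = \ell+1$. In this case the contribution is at most $m\theta^{\ell+1} = O(n^{1-\delta(\ell+1)}) = o(1)$, as $\ell \ge 1/\delta$.
\end{proof}

\begin{remark}
\label{rem:sphere}
Replace the circle by the sphere $\mathbb{S}^d$ with $d$ fixed. Let $X_{ij}$ indicate that $z_i$ and $z_j$ are within geodesic distance $h$, where a cap of radius $h$ has probability $\tau$, and use $Dh$ in place of $D\tau/2$ in $F_\beta$. Lemma~\ref{lem:indep} still holds, since rotations act transitively. Multiplying the radius of a cap by $s \ge 1$ multiplies its probability by at most $s^d$, because $\sin(su) \le s\sin u$ for $0 \le su \le \pi$. Only three estimates change: \eqref{eq:far} becomes $\p(F_\beta) \ge 1-\tau D^{d+2}$, a triangle has $\E[\xi^\alpha] \ge (2^{-d}\tau)^2-\tau^3$, and a path in $\cW$ has $\E[\chi X^\alpha] \ge (2^{-d}\tau)^{\ell+1}$. Hence Theorem~\ref{thm:main} holds on $\mathbb{S}^d$, with $\tau D^3 = o(1)$ replaced by $\tau D^{d+2} = o(1)$.
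\end{remark}

\end{document}
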